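\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{lem}{Lemma}
\newtheorem*{teo}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{pro}{Proposition}

\newcommand\al{\alpha}
\newcommand\dd{\partial}
\newcommand\De{\Delta}
\newcommand\FF{\mathbb F}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\lcd{,\ldots,}
\newcommand\QQ{\mathbb Q}
\newcommand\Sg{\mathfrak S}
\newcommand\si{\sigma}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\phi{\varphi}

\begin{document}

\title{Sekiguchi-Debiard operators at infinity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nazarov and Sklyanin which
expresses the Sekiguchi-Debiard operators at infinity through the monomial
symmetric functions and their adjoints. As in the original proof, the
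reproducing kernel turns the theorem into the evaluation of a determinant.
We observe that each coefficient of this determinant is a polynomial in
the spectral parameter with as many evident roots as its degree allows.
So it is determined by its leading term, which is also evident. The proof
needs no induction and no property of the Jack, Hall-Littlewood or
Macdonald polynomials.
\end{abstract}

%======================================================================

\section{Introduction}

\subsection{Calogero-Sutherland hierarchy}

The quantum Calogero-Sutherland model of $N$ particles on a circle
\cite{Su} is integrable. After a gauge transformation, its integrals of
motion act on symmetric polynomials in $x_1\lcd x_N$. They are generated
by the coefficients of a polynomial $S_N(u)$ in a spectral parameter $u$,
found by Sekiguchi \cite{S} and Debiard \cite{D}. Their common
eigenvectors are the Jack polynomials.

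Nazarov and Sklyanin \cite{NS} let the number of particles go to infinity.
They divided $S_N(u)$ by $(u)_N=u(u+1)\ldots(u+N-1)$ and proved that the
limit of the quotient is
\begin{equation}
\label{intro}
\sum_\la\,\frac{(-1)^{\ell(\la)}\,d_\la}{(u)_{\ell(\la)}}\;
m_\la\,m_\la^{\,*}\,.
\end{equation}
Here $\la$ runs over all partitions, $\ell(\la)$ is the length of $\la$,
and $d_\la$ is the product of the factorials of the multiplicities of its
parts. By $m_\la$ we denote the monomial symmetric function, and by
$m_\la^{\,*}$ its adjoint for the Jack scalar product. Thus \eqref{intro}
gives the whole hierarchy explicitly in terms of the power sums, which are
the collective variables of the model. For a recent appearance of these
operators see the work of Thibon \cite{T}. Our aim is to give a simpler
proof of \eqref{intro}.

\subsection{Earlier proofs}

In \cite{NS} the operator $S_N(u)$ is applied to the reproducing kernel.
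This reduces \eqref{intro} to the evaluation of an $N\times N$ determinant,
which is then carried out by induction on $N$. The induction step uses
a Laplace expansion, a functional equation, and the cancellation of a
fourfold sum by three sign-reversing involutions.

The other proofs known to us go through a $(q,t)$-deformation and end with
the limit $q=t^\al$, $t\to1$. The analogue of \eqref{intro} for the
Macdonald operators was proved in \cite{NS2}. As noted there, it can also
be derived from the vertex operator results of Shiraishi \cite{Shi} and of
Awata and Kanno \cite{AK}. Cuenca \cite{C} extended it to the interpolation
Macdonald operators. The shortest route of this kind that we know rests on
the work of Kirillov and Noumi \cite{KN1,KN2} and of Warnaar \cite{W}; see
\cite[Theorem 2]{BW} for an exposition of the main step. The symbol of the
Macdonald operator does not depend on $q$, so it can be computed at $q=0$.
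That computation requires the Cauchy identity for the Hall-Littlewood
polynomials and their eigenvalue equation. Pochhammer factors in $u$,
similar to those below, were also extracted from this symbol by partial
fractions in \cite[Sec.\,5]{KN1}.

We keep the reduction to a determinant from \cite{NS} and replace the
evaluation. The determinant is a symmetric series in auxiliary variables
$y_1,y_2,\ldots$\,. Consider its coefficient at a monomial which involves
exactly $k$ of these variables. This coefficient has degree at most $N-k$
in $u$, because each of the $k$ variables has to come from its own row.
It vanishes at $u=-k\lcd-(N-1)$, because at these points $k+1$ adjacent
columns become dependent. These two remarks are the whole evaluation.
Finding the factors of a determinant from relations among its columns is
a classical method, surveyed by Krattenthaler \cite[Sec.\,2.4]{K}. Our
contribution is to apply it to one coefficient at a time, where the degree
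and the number of roots match. We have not seen this done elsewhere for
this determinant.

\subsection{Plan of the article}

Section \ref{symfun} fixes the notation, states the theorem and reduces it
to a determinantal identity. The reduction is given in full, so no result
of \cite{NS} is assumed. Section \ref{detid} proves the identity.
Our notation follows \cite{NS} and the book \cite{M}. A reference such as
[Ex.\,VI.4.2] points to that book.

%======================================================================

\section{Symmetric functions}
\label{symfun}

\subsection{Monomial functions and power sums}

We work over $\FF=\QQ(\al)$ where $\al$ is an indeterminate. Let $\La$ be
the algebra of symmetric functions of $x=(x_1,x_2,\ldots)$. Setting
$x_i=0$ for all $i>N$ gives a surjective homomorphism $\pi_N$ from $\La$ to
the algebra $\La_N$ of symmetric polynomials in $x_1\lcd x_N$. We also write
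$f(x_1\lcd x_N)$ for $\pi_Nf$.

Let $\la$ be a partition with $k_1$ parts equal to $1$, with $k_2$ parts
equal to $2$, and so on. Put
$$
\ell(\la)=k_1+k_2+\ldots\,,\qquad
d_\la=k_1!\,k_2!\ldots\,,\qquad
z_\la=d_\la\,1^{k_1}2^{k_2}\ldots\,.
$$
The \emph{monomial function} $m_\la$ is the sum of the distinct monomials
whose non-zero exponents are the parts of $\la$. So for $k=\ell(\la)$ we have
\begin{equation}
\label{mon}
d_\la\,m_\la(x_1\lcd x_N)=
\sum_{i_1\lcd i_k}x_{i_1}^{\la_1}\ldots x_{i_k}^{\la_k}\,,
\end{equation}
with the sum over all sequences of $k$ distinct indices from $1\lcd N$.
For $k>N$ both sides are zero.

The \emph{power sums} $p_n=x_1^n+x_2^n+\ldots$ with $n\ge1$ generate $\La$
freely. Hence the products $p_\la=p_{\la_1}\ldots p_{\la_k}$ form a basis of
$\La$. The Jack scalar product is given on this basis by
$$
\langle p_\la,p_\mu\rangle=\al^{\ell(\la)}z_\la\,\delta_{\la\mu}\,.
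$$
Write $f^*$ for the adjoint of multiplication by $f\in\La$. The map
$f\mapsto f^*$ is an algebra homomorphism, and evaluating the scalar
product on the basis gives
\begin{equation}
\label{past}
p_n^{\,*}=\al\,n\,\dd/\dd p_n\,.
\end{equation}

\subsection{Sekiguchi-Debiard operators}

Let $\dd_i=\dd/\dd x_i$ and let
$\De=\det\big[x_i^{N-j}\big]_{i,j=1}^N$ be the Vandermonde determinant.
The \emph{Sekiguchi-Debiard operators} are the coefficients of the
polynomial
\begin{equation}
\label{sd}
S_N(u)=\De^{-1}\sum_{\si\in\Sg_N}(-1)^\si\prod_{i=1}^N\,
x_i^{N-\si(i)}\big(u+\si(i)-1-\al\,x_i\dd_i\big)\,,
\end{equation}
regarded as acting on $\La_N$. Here $(-1)^\si$ is the sign of the
permutation $\si$.

The \emph{Jack functions} $P_\mu$ form a basis of $\La$. Each $P_\mu$ is
homogeneous of degree $|\mu|=\mu_1+\mu_2+\ldots$\,, and by [Ex.\,VI.4.2]
for $\ell(\mu)\le N$
\begin{equation}
\label{eigen}
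S_N(u)\,\pi_NP_\mu=
\prod_{i=1}^N\,(u+i-1-\al\mu_i)\cdot\pi_NP_\mu\,.
\end{equation}
We shall use \eqref{eigen} to interpret the theorem, but not to prove it.

\subsection{Reproducing kernel}

Take a second family of variables $y=(y_1,y_2,\ldots)$. All expressions in
$y$ are understood as formal power series, and operators act on their
coefficients. The \emph{reproducing kernel} is
\begin{equation}
\label{kernel}
\Pi=\prod_{i,l\ge1}(1-x_iy_l)^{-1/\al}
=\exp\sum_{n\ge1}\frac{p_n(x)\,p_n(y)}{\al\,n}
=\sum_\mu\frac{p_\mu(x)\,p_\mu(y)}{\al^{\ell(\mu)}z_\mu}\,.
\end{equation}
The second equality comes from expanding the logarithm of the product, and
the third from expanding the exponential. The next lemma is standard. Its
first part is the lemma of \cite{NS}.

\begin{lem}
{\rm(i)} For each $f\in\La$ we have $f^*\Pi=f(y)\,\Pi$.

{\rm(ii)} Two linear maps on $\La$ which agree on $\Pi$ are equal.
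\end{lem}

\begin{proof}
For $f=p_n$ part (i) follows from \eqref{past} and the exponential in
\eqref{kernel}. It extends to sums and products, hence to all $f$.
For (ii), compare the coefficients at $p_\mu(y)$ in the images of the last
sum in \eqref{kernel}. The two maps then agree on every $p_\mu$.
\end{proof}

\subsection{Main result}

Put $(u)_0=1$ and $(u)_k=u(u+1)\ldots(u+k-1)$ for $k\ge1$. The
\emph{Sekiguchi-Debiard operators at infinity} are the linear operators
$A^{(1)},A^{(2)},\ldots$ on $\La$ for which the series
$$
A(u)=1+A^{(1)}/(u)_1+A^{(2)}/(u)_2+\ldots
$$
is the limit of $S_N(u)/(u)_N$ as $N\to\infty$. This means that
\begin{equation}
\label{limit}
\pi_N\,A(u)=(u)_N^{-1}\,S_N(u)\,\pi_N
\qquad\text{for all}\quad N\ge1\,,
\end{equation}
both sides being expanded in powers of $u^{-1}$. There is at most one such
sequence of operators, since $1/(u)_k=u^{-k}+\ldots$ and an element of $\La$
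is determined by its images under all $\pi_N$. Existence will come out of
the proof.

\begin{teo}[Nazarov and Sklyanin \cite{NS}]
The limit $A(u)$ exists, and for every $k\ge1$
\begin{equation}
\label{main}
A^{(k)}=(-1)^k\sum_{\ell(\la)=k}d_\la\,m_\la\,m_\la^{\,*}\,.
\end{equation}
\end{teo}

The sum is finite on each element of $\La$, because $m_\la^{\,*}$ lowers the
degree by $|\la|$. For example, \eqref{main} gives
$$
A^{(1)}=-\sum_{n\ge1}p_n\,p_n^{\,*}\,,\qquad
A^{(2)}=\frac12\sum_{m,n\ge1}
(p_m\,p_n-p_{m+n})(p_m^{\,*}\,p_n^{\,*}-p_{m+n}^{\,*})\,.
$$

\begin{cor}
The operators \eqref{main} commute with each other, and for every $\mu$
$$
A(u)\,P_\mu=
\prod_{i=1}^{\ell(\mu)}\frac{u+i-1-\al\mu_i}{u+i-1}\cdot P_\mu\,.
$$
\end{cor}

\begin{proof}
By \eqref{eigen} and \eqref{limit} the two sides have the same image under
$\pi_N$ for all large $N$, so they are equal. Thus every $A^{(k)}$ is
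diagonal in the basis of $P_\mu$.
\end{proof}

\subsection{Reduction of the proof}

Define $A^{(k)}$ by \eqref{main} and fix $N$. We have to verify
\eqref{limit}. By part (ii) of the lemma it is enough to apply both sides
to $\Pi$. Write $\Pi_N=\pi_N\Pi$. By part (i) the left hand side gives
\begin{equation}
\label{left}
\pi_N\,A(u)\,\Pi=\Pi_N\sum_{k=0}^N\frac{(-1)^k}{(u)_k}
\sum_{\ell(\la)=k}d_\la\,m_\la(x_1\lcd x_N)\,m_\la(y)\,.
\end{equation}

To compute the right hand side, introduce the series
\begin{equation}
\label{phi}
\phi(z)=\sum_{l\ge1}\frac{z\,y_l}{1-z\,y_l}=\sum_{l,n\ge1}z^n\,y_l^n
\end{equation}
and put $\phi_i=\phi(x_i)$. We have $\Pi_N=G(x_1)\ldots G(x_N)$ where
$G(z)=\prod_l(1-zy_l)^{-1/\al}$, and $\al\,z\,G'(z)=\phi(z)\,G(z)$. In each
summand of \eqref{sd} the $i$th factor acts only on $G(x_i)$. There
$\al\,x_i\dd_i$ can be replaced by $\phi_i$. Hence
\begin{equation}
\label{right}
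S_N(u)\,\Pi_N=\Pi_N\,D(u)/\De
\qquad\text{where}\quad
D(u)=\det\Big[\,x_i^{N-j}\,(u+j-1-\phi_i)\Big]_{i,j=1}^N\,.
\end{equation}
By \eqref{left} and \eqref{right}, the theorem will follow from the identity
\begin{equation}
\label{identity}
D(u)=\De\,\sum_{k=0}^N\,(-1)^k\,(u+k)\ldots(u+N-1)
\sum_{\ell(\la)=k}d_\la\,m_\la(x_1\lcd x_N)\,m_\la(y)\,.
\end{equation}
For $k=N$ the product $(u+k)\ldots(u+N-1)$ is empty and equals $1$.

%======================================================================

\section{Determinantal identity}
\label{detid}

\subsection{Getting the theorem}

For a partition $\la$ of length $k$, let $D_\la(u)$ be the coefficient of
$D(u)$ at the monomial $y^\la=y_1^{\la_1}\ldots y_k^{\la_k}$. It is a
polynomial in $u$ over the domain $\QQ[x_1\lcd x_N]$. Since $D(u)$ is
symmetric in $y$, it equals $\sum_\la D_\la(u)\,m_\la(y)$. So
\eqref{identity}, and with it the theorem, is a consequence of the
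following statement.

\begin{pro}
Let $\ell(\la)=k$. If $k>N$ then $D_\la(u)=0$. If $k\le N$ then
$$
D_\la(u)=(-1)^k\,\De\,d_\la\,m_\la(x_1\lcd x_N)\cdot(u+k)\ldots(u+N-1)\,.
$$
\end{pro}

To prove it we find the leading term of $D_\la(u)$ and then its roots.

\subsection{Leading term}

Regard $D(u)$ as a polynomial in $u,\phi_1\lcd\phi_N$ over
$\QQ[x_1\lcd x_N]$. Its part of highest total degree is obtained by dropping
the constants $j-1$ from the entries in \eqref{right}. Thus
\begin{equation}
\label{top}
D(u)=\De\,(u-\phi_1)\ldots(u-\phi_N)
+\text{terms of total degree less than }N\,.
\end{equation}
By \eqref{phi} each term of $\phi_i$ involves just one of the variables
$y_l$. So $y^\la$ can occur only in a product of at least $k$ series
$\phi_i$. Therefore $D_\la(u)=0$ for $k>N$.

Let $k\le N$. For the same reason \eqref{top} shows that $D_\la(u)$ has
degree at most $N-k$, and that its coefficient at $u^{N-k}$ is the
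coefficient at $y^\la$ in
$$
(-1)^k\,\De\sum_{i_1<\ldots<i_k}\phi_{i_1}\ldots\phi_{i_k}\,.
$$
To produce $y^\la$ here, the $k$ factors must supply
$y_1^{\la_1}\lcd y_k^{\la_k}$ one each, in any order. When $\phi_i$ supplies
$y_r^{\la_r}$, it contributes $x_i^{\la_r}$. By \eqref{mon} we get
\begin{equation}
\label{lead}
D_\la(u)=(-1)^k\,\De\,d_\la\,m_\la(x_1\lcd x_N)\,u^{N-k}
+\text{lower powers of }u\,.
\end{equation}

\subsection{Roots}

Set $y_l=0$ for all $l>k$, which does not change $D_\la(u)$. Put
$$
g(z)=(1-zy_1)\ldots(1-zy_k)=g_0+g_1z+\ldots+g_kz^k\,,\qquad g_0=1\,.
$$
Now \eqref{phi} reads $z\,g'(z)+\phi(z)\,g(z)=0$. At $z=x_i$ this gives
\begin{equation}
\label{relation}
\sum_{r=0}^k\,g_r\,x_i^{\,r}\,(r+\phi_i)=0
\qquad\text{for}\quad i=1\lcd N\,.
\end{equation}

Let $u=-s$ where $s$ is an integer with $k\le s\le N-1$. For $r=0\lcd k$
the index $j=s+1-r$ lies between $1$ and $N$. The $j$th column of the matrix
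in \eqref{right} then has the entries
$$
-\,x_i^{N-s-1}\cdot x_i^{\,r}\,(r+\phi_i)\,.
$$
By \eqref{relation} the sum of these $k+1$ columns with the weights $g_r$ is
zero. Since $g_0=1$, the determinant vanishes. Hence $D_\la(-s)=0$.

So the polynomial $D_\la(u)$, of degree at most $N-k$, has the $N-k$
distinct roots $-k\lcd-(N-1)$. It is therefore equal to
$(u+k)\ldots(u+N-1)$ times its coefficient at $u^{N-k}$, which is given by
\eqref{lead}. This proves the proposition and the theorem.\qed

%======================================================================

\begin{thebibliography}{99}

\bibitem{AK}
H.\,Awata and H.\,Kanno,
\emph{Macdonald operators and homological invariants of the colored Hopf
link}, J. Phys. A {\bf 44} (2011), 375201.

\bibitem{BW}
D.\,Betea and M.\,Wheeler,
\emph{Refined Cauchy and Littlewood identities, plane partitions and
symmetry classes of alternating sign matrices}, {\tt arXiv:1402.0229}.

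\bibitem{C}
C.\,Cuenca,
\emph{Interpolation Macdonald operators at infinity},
{\tt arXiv:1712.08014}.

\bibitem{D}
A.\,Debiard,
\emph{Polyn\^omes de Tch\'ebychev et de Jacobi dans un espace euclidien de
dimension $p$}, C. R. Acad. Sci. Paris I {\bf 296} (1983), 529--532.

\bibitem{KN1}
A.\,N.\,Kirillov and M.\,Noumi,
\emph{Affine Hecke algebras and raising operators for Macdonald
polynomials}, Duke Math. J. {\bf 93} (1998), 1--39;
{\tt arXiv:q-alg/9605004}.

\bibitem{KN2}
A.\,N.\,Kirillov and M.\,Noumi,
\emph{$q$-Difference raising operators for Macdonald polynomials and the
integrality of transition coefficients}, {\tt arXiv:q-alg/9605005}.

\bibitem{K}
C.\,Krattenthaler,
\emph{Advanced determinant calculus},
S\'em. Lothar. Combin. {\bf 42} (1999), B42q.

\bibitem{M}
I.\,G.\,Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, second edition,
Oxford University Press, 1995.

\bibitem{NS}
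M.\,L.\,Nazarov and E.\,K.\,Sklyanin,
\emph{Sekiguchi-Debiard operators at infinity},
Comm. Math. Phys. {\bf 324} (2013), 831--849; {\tt arXiv:1212.2781}.

\bibitem{NS2}
M.\,L.\,Nazarov and E.\,K.\,Sklyanin,
\emph{Macdonald operators at infinity},
J. Algebraic Combin. {\bf 40} (2014), 23--44; {\tt arXiv:1212.2960}.

\bibitem{S}
J.\,Sekiguchi,
\emph{Zonal spherical functions on some symmetric spaces},
Publ. Res. Inst. Math. Sci. {\bf 12} (1977), 455--459.

\bibitem{Shi}
J.\,Shiraishi,
\emph{A family of integral transformations and basic hypergeometric series},
Comm. Math. Phys. {\bf 263} (2006), 439--460.

\bibitem{Su}
B.\,Sutherland,
\emph{Exact results for a quantum many-body problem in one dimension II},
Phys. Rev. A {\bf 5} (1972), 1372--1376.

\bibitem{T}
J.-Y.\,Thibon,
\emph{Stable symmetric series, differential operators, and Jack
deformations}, {\tt arXiv:2608.25651}.

\bibitem{W}
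S.\,O.\,Warnaar,
\emph{Bisymmetric functions, Macdonald polynomials and $\mathfrak{sl}_3$
basic hypergeometric series}, Compos. Math. {\bf 144} (2008), 271--303.

\end{thebibliography}

\end{document}
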